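\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{^{\otimes 2}}

\begin{document}

\title[Keller-Segel particle system]{A necessary and sufficient condition for the convergence of the Keller-Segel particle system in the subcritical and critical cases}
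\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ planar Brownian particles with a Coulomb attraction of intensity $\theta\le2$, initially sampled from a probability measure $f_0$, and we compare their empirical measure at time $t$ with the solution of the Keller-Segel equation. We let $\theta$, $f_0$ and $t$ depend on $N$ in an arbitrary way and set
$\e=2-\theta+\iint(1-e^{-|x-y|^2/2t})f_0(\dd x)f_0(\dd y)$.
We prove that the Kolmogorov distance between the two measures tends to $0$ if and only if $N\e/\log N\to\infty$, and that it tends to $0$ up to a translation if and only if $N\e\to\infty$. No moment or regularity is assumed. This gives a convergence which is uniform in time and in the initial law in the subcritical case, and the exact time horizon of the mean-field limit for every initial law in the critical case. When $N\e$ is of order one, we identify the limit: it is a stationary state whose squared width has a noncentral chi-square law.
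\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{The model}
The parabolic-elliptic Keller-Segel equation describes a planar population of cells which diffuse and attract each other. With the normalization of Tardy \cite{t}, it reads
\begin{equation}\label{EDP}
\partial_tf=\frac12\Delta f-\theta\,\nabla\cdot(f\,K\star f),\qquad K(x)=-\frac{x}{|x|^2}\indiq_{x\ne0},
\end{equation}
where $f_t$ belongs to the set $\cP(\rr^2)$ of probability measures. The variance of $f_t$ grows at speed $2-\theta$. This paper concerns the subcritical case $\theta<2$ and the critical case $\theta=2$. In the latter, there are stationary solutions
$$
U_\lambda(x)=\frac{\lambda^2}{\pi(\lambda^2+|x|^2)^2},\qquad\lambda>0,
$$
and we also set $U_0=\delta_0$. We denote by $S_r\mu$ the image of a measure $\mu$ by $x\mapsto x/r$. The equation, and the particle system below, are invariant under translations and under the scaling $(f_t)\mapsto(S_rf_{r^2t})$.

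\subsection{Weak solutions}
We write $\la\mu,\phi\ra=\int\phi\,\dd\mu$ and
$$
k_\phi(x,y)=\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2},\qquad
\cA_\theta(\mu)\phi=\frac12\la\mu,\Delta\phi\ra-\frac\theta2\la\mu\ot,k_\phi\ra.
$$
On the diagonal, a kernel of this type is defined as the average of its directional limits. Thus $k_\phi(x,x)=\Delta\phi(x)/2$.

\begin{defi}
A weak solution of \eqref{EDP} is an element $f$ of $C([0,\infty),\cP(\rr^2))$ such that $f_t$ has no atom for a.e. $t$, and $\la f_t-f_0,\phi\ra=\int_0^t\cA_\theta(f_s)\phi\,\dd s$ for all $t\ge0$ and $\phi\in C^2_b(\rr^2)$.
\end{defi}

If $\theta<2$, or if $\theta=2$ and $f_0$ is not a Dirac mass, a weak solution exists by \cite{t}. It is unique by Lemma \ref{uniq} below.

\subsection{The particle system}
For $N\ge7$ and independent planar Brownian motions $B^1,\dots,B^N$, we consider
\begin{equation}\label{EDS}
\dd X^i_t=\dd B^i_t+\frac\theta N\sum_{j=1}^NK(X^i_t-X^j_t)\,\dd t,\qquad i=1,\dots,N.
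\end{equation}
The initial positions are exchangeable, pairwise distinct, and independent of the $B^i$. For a set $I$ of indices, let $R_I(t)$ be the sum of the squared distances from the points $X^i_t$, $i\in I$, to their barycenter. Fournier-Jourdain \cite[Theorem 7]{fj} built a solution up to the first triple collision time
$$
\zeta_N=\lim_{\eta\downarrow0}\ \inf\Big\{t\ge0:\min_{|I|=3}R_I(t)\le\eta\Big\},
$$
called $\tau_3^N$ in \cite{t}. The particles are pairwise distinct for a.e. $t<\zeta_N$, and $\zeta_N=\infty$ if $(N-1)(2-\theta)\ge2$. The first moment assumed in \cite{fj} is removed by conditioning on $\lceil\max_i|X^i_0|\rceil$. We fix any such solution and set
$$
\bar B_t=\frac1N\sum_{i=1}^NB^i_t,\qquad\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad\nu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t-\bar B_t}.
$$
Note that $\bar B_t$ is the displacement of the center of mass.

\subsection{The main result}
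Over long times, $f_t$ may spread or concentrate, so we need a distance which does not depend on the unit of length. We use the Kolmogorov distance
$$
D(\mu,\nu)=\sup_{x\in\rr^2}\big|(\mu-\nu)\big((-\infty,x_1]\times(-\infty,x_2]\big)\big|,
$$
and we call $D_*(\mu,\nu)$ the infimum of $D(\mu',\nu)$ over the translates $\mu'$ of $\mu$. Recall that weak convergence to a probability density implies convergence for $D$. A distance involving $\mu^N_t$ or $\nu^N_t$ is set to $1$ if $t\ge\zeta_N$.

\vip

For each $N$, we take \emph{any} $\theta_N\in(0,2]$, $f^N_0\in\cP(\rr^2)$ and $t_N>0$, and we put
\begin{equation}\label{eps}
\e_N=2-\theta_N+\iint\big(1-e^{-|x-y|^2/2t_N}\big)f^N_0(\dd x)f^N_0(\dd y).
\end{equation}
We assume $\e_N>0$, which only excludes a Dirac mass in the critical case, and we call $f^N$ the weak solution with parameter $\theta_N$ issued from $f_0^N$. We say that the particles are \emph{sampled from $f_0^N$} if $|X^i_0-\xi_i|\le\sqrt{t_N}/N$ for some i.i.d. random variables $\xi_1,\dots,\xi_N$ with law $f^N_0$. The perturbation only serves to separate the particles when $f^N_0$ has atoms.

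\begin{thm}\label{main}
Consider \eqref{EDS} with $\theta=\theta_N$, the particles being sampled from $f^N_0$.

\vip

(i) $\E[D(\mu^N_{t_N},f^N_{t_N})]\to0$ if and only if $N\e_N/\log N\to\infty$.

\vip

(ii) $\E[D_*(\mu^N_{t_N},f^N_{t_N})]\to0$ if and only if $N\e_N\to\infty$. In this case $\PP(\zeta_N\le t_N)\to0$ and $\E[D(\nu^N_{t_N},f^N_{t_N})]\to0$.
\end{thm}

\subsection{The subcritical and critical cases}
The integral in \eqref{eps} is nonnegative and vanishes as time goes to infinity. Hence Theorem \ref{main} has the following consequence.

\begin{cor}
Let the initial positions be i.i.d. with an atomless law $f_0$, and let $\theta=\theta_N$. Then
$$
\lim_{N\to\infty}\ \sup_{f_0}\ \sup_{t>0}\ \E[D(\mu^N_t,f_t)]=0\qquad\hbox{if and only if}\qquad\frac{N(2-\theta_N)}{\log N}\to\infty,
$$
where $f$ is the weak solution with parameter $\theta_N$ issued from $f_0$. In particular this holds for every fixed $\theta<2$. The condition remains necessary if $f_0$ is fixed.
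\end{cor}

For $\theta=2$ and a fixed $f_0$ which is not a Dirac mass, Theorem \ref{main} says exactly how long the mean-field approximation lasts. Here are three examples.
$$
\begin{array}{l|l|l}
f_0&\hbox{convergence iff}&\hbox{up to a translation iff}\\ \hline
\hbox{finite variance}&t_N\ll N/\log N&t_N\ll N\\
U_1&t_N\ll N&t_N\ll N\log N\\
f_0(|x|>r)\asymp r^{-\alpha},\ 0<\alpha<2&t_N\ll(N/\log N)^{2/\alpha}&t_N\ll N^{2/\alpha}
\end{array}
$$
For the general initial conditions of \cite{t}, which need not be independent, we obtain the following.

\begin{thm}\label{general}
Fix $\theta\in(0,2]$ and $f_0\in\cP(\rr^2)$, not a Dirac mass if $\theta=2$. Assume that the $X^i_0$ are integrable and that $\mu^N_0\to f_0$ weakly in probability.

\vip

(i) For all $T>0$, $\PP(\zeta_N\le T)\to0$ and the whole sequence $(\mu^N_t)_{t\le T}$ converges in probability to $(f_t)_{t\le T}$ in $C([0,T],\cP(\rr^2))$.

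\vip

(ii) If $\theta<2$, then $\sup_{t\ge t_0}\E[D(\mu^N_t,f_t)]\to0$ for all $t_0>0$.
\end{thm}

\subsection{The threshold}\label{cont}
When $N\e_N$ is bounded, $\zeta_N$ may be smaller than $t_N$. For $(N-1)(2-\theta)\in[0,2)\setminus\{1\}$, Tardy \cite{t2} recently built the system beyond $\zeta_N$. It is a continuous adapted process such that
\begin{itemize}
\item the particles are pairwise distinct for a.e. $t$;
\item the displacement of the center of mass is $\bar B$;
\item \eqref{EDS} holds on every compact time interval during which the $N$ particles never all coincide.
\end{itemize}
It is defined for all times if $\theta<2$. If $\theta=2$, it is defined until all the particles meet, after which we let them stay together and follow $\bar B$. We call any such process a \emph{continued system}. Continued systems appear only in the next theorem, and the other results do not rely on \cite{t2}.

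\begin{thm}\label{threshold}
In the setting of Theorem \ref{main}, assume that $N(2-\theta_N)\to\delta$ and $N\e_N\to\delta+z\in(0,\infty)$. Assume either that the system is continued, or that $\PP(\zeta_N\le t_N)\to0$, which is automatic if $\delta>2$. Then there are deterministic $c_N\in\rr^2$ such that the empirical measure of the points
$$
\sqrt{\frac{N\log N}{t_N}}\ \big(X^i_{t_N}-c_N-\bar B_{t_N}\big),\qquad i=1,\dots,N,
$$
converges in law in $\cP(\rr^2)$ to $U_{\sqrt{\cZ}}$, where $\cZ$ has the noncentral chi-square law given by
$$
\E[e^{-\beta\cZ}]=(1+2\beta)^{-\delta/2}\exp\Big(-\frac{\beta z}{1+2\beta}\Big),\qquad\beta\ge0.
$$
\end{thm}

Thus continuing the system does not restore the convergence at the threshold. The limit depends on the initial laws only through $z$, however heavy their tails are.

\subsection{Comparison with available results and comments}

(a) Fournier-Jourdain \cite{fj} for $\theta<1/2$, and Tardy \cite{t} for $\theta\le2$, proved that the empirical measure is tight and that its limit points are weak solutions. It is also shown in \cite{t} that $\zeta_N\to\infty$ when $\theta=2$. There $\theta$, $f_0$ and the time interval are fixed, and the convergence holds along subsequences. We borrow from these two papers the symmetrized It\^o formula and the use of squared Bessel processes.

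\vip

(b) Bresch-Jabin-Wang \cite{bjw} proved a quantitative convergence for $\theta<2$ on the torus, for regular solutions and bounded times. Chodron de Courcel-Rosenzweig-Serfaty \cite{crs} obtained estimates which are uniform in time, on the torus and at sufficiently high temperature. We know of no earlier convergence result for \eqref{EDS} in the plane over unbounded times.

\vip

(c) For the equation with $\theta=2$ and finite variance $V$, concentration in infinite time is due to Blanchet-Carrillo-Masmoudi \cite{bcm}. Solutions close to $U_{\lambda(t)}$ with $\lambda(t)^2\sim c/\log t$ were built by Ghoul-Masmoudi \cite{gm} and by D\'avila-del Pino-Dolbeault-Musso-Wei \cite{ddd}, in whose work a nonlocal equation for the scale already appears. Buseghin-Collot \cite{bc} recently showed that all solutions with finite variance behave in this way, with $c=V$. They use the free energy to identify the profile, as we do. See Blanchet-Carlen-Carrillo \cite{bcc} for data with the tail of some $U_\lambda$. We need asymptotics of this kind for arbitrary tails, for $\theta$ close to $2$, and for atomic measures subject to noise. We prove them in Section \ref{width}, without spectral analysis but also without the rates of \cite{bc}.

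\vip

(d) Section \ref{compactness} adapts known ideas. Relaxed solutions are a variant of the solutions with a defect measure of Poupaud and Dolbeault-Schmeiser \cite{ds}. For regularity under a small local mass, and for the study of atoms by rescaling and second moments, see Suzuki \cite{s}, Luckhaus-Sugiyama-Vel\'azquez \cite{lsv} and Chen-Li-Wang \cite{clw}. Gaussian test functions were used by Wei \cite{w}. Uniqueness is reduced to the theorem of Bedrossian-Masmoudi \cite{bm}.

\vip

Our arguments use compactness. Unlike those of \cite{bjw,crs}, they give no rate of convergence.

\subsection{The main identity}
Let us explain informally where $\e_N$ and the logarithm come from. Take $\theta=2$ and a solution concentrated near $0$, and let
\begin{equation}\label{phi}
\varphi_\tau(x)=2\tau\big(1-e^{-|x|^2/2\tau}\big).
\end{equation}
Testing the equation against $\varphi_{t-s}$ gives
$$
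\la f_0,\varphi_t\ra=\int_0^t\la f_s\ot,H_{t-s}\ra\,\dd s
$$
for an explicit kernel satisfying $|H_\tau(x,y)|\le C|x||y|/\tau$. If $f_s\simeq U_{\lambda(s)}$, the integrand is about $\lambda(s)^2/(t-s)$ when $t-s\gg\lambda(s)^2$. Inverting this convolution gives $\lambda(t)^2\simeq t\e/\log(1/\e)$. For the particles, the left-hand side, of size $t\e$, is perturbed by a noise of size $t\sqrt{\e/N}$. This explains Theorem \ref{main}-(ii). The center of mass moves by $\sqrt{t/N}$, and comparing this with $\lambda(t)$ explains (i).

\subsection{Plan of the paper}
Section \ref{basic} contains two properties of the particles, and Section \ref{compactness} the compactness and regularity results. Section \ref{away} treats the case where $\e_N$ is bounded below and proves Theorem \ref{general}. Sections \ref{ancient} and \ref{width} are deterministic and identify the profile and its width when $\e_N\to0$. Theorems \ref{main} and \ref{threshold} are proved in Section \ref{critical}. All statements about sequences hold, with the same proofs, when $N$ runs through a subsequence.

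\section{Basic properties of the particle system}\label{basic}

We write $\zeta=\zeta_N$, or $\zeta=\infty$ for a continued system, as well as $Y^i=X^i-\bar B$ and $\nu=\nu^N$. We set
\begin{gather*}
\cB(\mu)\phi=\frac12\la\mu\ot,k_\phi\ra-\frac1{4N}\la\mu,\Delta\phi\ra,\\
M_t(\phi)=\frac1N\sum_{i=1}^N\int_0^{t\wedge\zeta}\big(\nabla\phi(Y^i_s)-\la\nu_s,\nabla\phi\ra\big)\cdot\dd B^i_s.
\end{gather*}
Then $|\cB(\mu)\phi|\le\|\nabla^2\phi\|_\infty$, and the bracket of $M(\phi)$ is
$$
\frac1N\int_0^{t\wedge\zeta}\big(\la\nu_s,|\nabla\phi|^2\ra-|\la\nu_s,\nabla\phi\ra|^2\big)\dd s.
$$

\begin{lemma}\label{itolemma}
For $\phi\in C^\infty_b(\rr^2)$ and $t<\zeta$,
\begin{equation}\label{ito}
\la\nu_t-\nu_0,\phi\ra=\int_0^t\big[\cA_2(\nu_s)\phi+(2-\theta)\cB(\nu_s)\phi\big]\dd s+M_t(\phi).
\end{equation}
The integrand equals $\cA_\theta(\nu_s)\phi+O(\|\nabla^2\phi\|_\infty/N)$. Moreover, for all $s\ge0$ and $r>0$,
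\begin{equation}\label{noise}
\E\Big[\sup_{s\le t\le s+2r^2}\ \sup_{\|\phi\|_{H^4}\le1}|(M_t-M_s)(\phi(\cdot/r))|^8\Big]\le CN^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Each $B^i-\bar B$ is a Brownian motion of variance $1-1/N$. By It\^o's formula and the oddness of $K$, the drift of $\la\nu_t,\phi\ra$ is
$$
\frac12\Big(1-\frac1N\Big)\la\nu_t,\Delta\phi\ra-\frac\theta{2N^2}\sum_{i\ne j}k_\phi(Y^i_t,Y^j_t).
$$
Since $k_\phi(x,x)=\Delta\phi(x)/2$, this is the integrand of \eqref{ito}.

\vip

For a continued system, we have to pass through the zeros of $R=R_{\{1,\dots,N\}}$. The barycenter $m$ of the $Y^i$ is constant. On configurations with barycenter $m$, the function $\Psi=\la\nu,\phi\ra-\phi(m)$ is $O(R)$ and its gradient is $O(\sqrt R)$. Away from its zeros, $R$ has constant drift. Apply It\^o's formula to $g(R/\eta)\Psi$, where $g$ is smooth, $g=0$ on $[0,1]$ and $g=1$ on $[2,\infty)$. The coefficients differ from those of \eqref{ito} by $O(\indiq_{R\le2\eta})$, and we let $\eta\to0$. If $\theta=2$, both sides of \eqref{ito} are constant once the particles have merged, because $\cA_2(\delta_m)=0$.

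\vip

By scaling, it suffices to prove \eqref{noise} for $r=1$. If $(e_k)$ is an orthonormal basis of $H^4(\rr^2)$, then $\sum_k|\nabla e_k(x)|^2$ is finite and independent of $x$. Hence $M$ is a martingale in $H^{-4}$ whose quadratic variation grows at rate at most $C/N$, and the Burkholder-Davis-Gundy inequality applies.
\end{proof}

A weak solution satisfies \eqref{ito} with $N=\infty$ and $M=0$. The next lemma is close to results of \cite{fj,t}. We prove it because we need all the values $\theta\le2$.

\begin{lemma}\label{collision}
Up to $\zeta_N$, $R_{\{1,\dots,N\}}$ is a squared Bessel process of dimension $(N-1)(2-\theta)$ which does not vanish. A.s. on $\{\zeta_N<\infty\}$, we have $\inf_{t<\zeta_N}\min_{|I|=N-1}R_I(t)=0$.
\end{lemma}

\begin{proof}
Let $|I|=k$ and $d_k=(k-1)(2-k\theta/N)$. Let $m_I$ be the barycenter of the particles of $I$, and $b(x)=\frac\theta N\sum_{j\notin I}K(x-X^j)$. It\^o's formula gives, for a real Brownian motion $W$,
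$$
\dd R_I=2\sqrt{R_I}\,\dd W+d_k\,\dd t+2\sum_{i\in I}(X^i-m_I)\cdot b(X^i)\,\dd t.
$$
The case $k=N$ and the definition of $\zeta_N$ give the first claim.

\vip

Let now $3\le k\le N-2$, so that $d_k\ge2(k-1)(N-k)/N\ge2$, and put $r_k=\min_{|I|=k}R_I$. Stop the process when $r_{k+1}\le\eta$. There is $\eta'>0$ such that, whenever $R_I\le\eta'$, the other particles are at a distance bounded below from the convex hull of those of $I$. The last sum is then $O(R_I)$, as one sees by subtracting $b(m_I)$. Take a smooth $g\ge0$ on $(0,\infty)$, equal to $-\log r$ near $0$ and to $0$ on $[\eta',\infty)$. Since $d_k\ge2$, the drift of $g(R_I)$ is bounded above. By the maximal inequality for nonnegative supermartingales, $g(R_I)$ is a.s. bounded on bounded time intervals. As $\eta$ is arbitrary, a.s. on $\{\zeta_N<\infty\}$, $\inf_{t<\zeta_N}r_{k+1}>0$ implies $\inf_{t<\zeta_N}r_k>0$. But $\inf_{t<\zeta_N}r_3=0$ on this event.
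\end{proof}

\section{Compactness and regularity}\label{compactness}

Here $\theta\in[0,2]$, and all measures are nonnegative with mass at most $1$. Let $k^-_\phi$ be equal to $k_\phi$ off the diagonal, and to the smallest eigenvalue of $\nabla^2\phi(x)$ at $(x,x)$. Then $k_\phi^-\le k_\phi$. For $\phi\in C^\infty_c$, the function $k^-_\phi$ is bounded, lower semicontinuous, and vanishes at infinity.

\begin{defi}
A vaguely continuous family $(\mu_t)$, indexed by an interval, is a relaxed solution if for all $s<t$ and $\phi\in C_c^\infty(\rr^2)$,
\begin{equation}\label{relax}
\la\mu_t-\mu_s,\phi\ra\le\int_s^t\Big(\frac12\la\mu_r,\Delta\phi\ra-\frac\theta2\la\mu_r\ot,k^-_\phi\ra\Big)\dd r.
\end{equation}
\end{defi}

Weak solutions are relaxed solutions. Using $\pm\phi$, we see that \eqref{relax} is an equality in the absence of atoms, and that in any case
\begin{equation}\label{lip}
|\la\mu_t-\mu_s,\phi\ra|\le2\|\nabla^2\phi\|_\infty|t-s|.
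\end{equation}
By truncation and Riemann sums, \eqref{relax} extends to Schwartz functions depending smoothly on time, with the additional term $\la\mu_r,\partial_r\phi\ra$.

\begin{lemma}\label{comp}
(i) Let $\theta_n\to\theta$. Assume that $\mu^n$ satisfies \eqref{relax} with parameter $\theta_n$, up to an error which tends to $0$ for each $\phi$, locally uniformly in $(s,t)$. Then a subsequence converges vaguely, locally uniformly in time, to a relaxed solution.

\vip

(ii) A relaxed solution has a constant mass $m$, and for $s<t$,
$$
\la\mu_t,|x|^2\ra=\la\mu_s,|x|^2\ra+m(2-\theta m)(t-s)\quad\hbox{in }[0,\infty].
$$

(iii) If a relaxed solution has an atom at a time which is not the initial time, then $\theta=2$ and the solution is a constant Dirac mass of mass $1$.
\end{lemma}

\begin{proof}
For (i), \eqref{lip} holds for $\mu^n$ up to a vanishing error, so Ascoli's argument gives a convergent subsequence. The inequality passes to the limit by lower semicontinuity and Fatou's lemma.

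For (ii), take a radially nonincreasing $\omega\in C_c^\infty$ equal to $1$ near $0$. Apply \eqref{lip} to $\omega(x/R)$, and \eqref{relax} to $\pm|x|^2\omega(x/R)$, whose Hessians are bounded uniformly in $R$. Then let $R\to\infty$.

For (iii), translate so that $\mu_t(\{0\})=m>0$. By (i), along a sequence $r\to0$, $(S_r\mu_{t+r^2s})_{s\in[-1,0]}$ tends to a relaxed solution whose value at $s=0$ is $m\delta_0$. By (ii), $m(2-\theta m)\le0$. Hence $\theta=2$ and $m=1$. Applying (ii) to $\mu$ shows that $\mu\equiv\delta_0$.
\end{proof}

\begin{lemma}\label{reg}
Let $\eta>0$ and let $\mu$ be a relaxed solution on $[0,1]$ such that $\theta\sup_z\mu_s(B(z,\eta))\le2-\eta$ for some $s\in[0,1]$. For $t\in[1/2,1]$, $\mu_t$ has a smooth density, whose norm in $W^{k,1}\cap W^{k,\infty}$ is bounded in terms of $k$ and $\eta$ only.
\end{lemma}

\begin{proof}
We set $m(t,\tau)=\sup_z\mu_t(B(z,\sqrt\tau))$.

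\vip

{\it Step 1.} We show that there are universal $\eta_0,C>0$ such that any relaxed solution on $[0,1]$ with $\sup_tm(t,4)\le\eta_0$ satisfies $\|\mu_1\|_\infty\le C$.

Let $G_\sigma(x)=e^{-|x|^2/2\sigma}$ and $w(x)=(1+|x|)^{-1}$. Separating the cases $|x-y|\le1$ and $|x-y|>1$, we find
$$
|k^-_{G_1}(x,y)|\le C\big(G_4(x)w(y)+G_4(y)w(x)\big).
$$
If a measure gives mass at most $m\le1$ to every unit disc, the integral of $G_4$ is at most $Cm$. That of $w$ is at most $C\sqrt m$, as one sees by splitting at $|x|=m^{-1/2}$. By scaling,
$\la\mu_r\ot,|k^-_{G_\sigma(\cdot-z)}|\ra\le Cm(r,\sigma)^{3/2}/\sigma$.

We use on $[t/2,t]$ the test function $(\tau/\sigma)G_\sigma(\cdot-z)$ with $\sigma=\tau+t-r$, which solves the backward heat equation. This gives
$$
m(t,\tau)\le\frac{C\tau}t+C\tau\int_{t/2}^t\frac{m(r,\tau+t-r)^{3/2}}{(\tau+t-r)^2}\,\dd r.
$$
Fix $\tau_0\in(0,1)$ and let $\Theta=\sup\{t\,m(t,\tau)/\tau:t\le1,\ \tau\ge\tau_0\}$, which is finite. For $\tau\in[\tau_0,1]$, the last integral is at most
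$$
\int_0^\infty\min(\eta_0,2\Theta\sigma/t)^{3/2}\sigma^{-2}\dd\sigma=6\sqrt{\eta_0}\,\Theta/t.
$$
The values $\tau\ge1$ contribute at most $1$ to $\Theta$. Hence $\Theta\le C+C\sqrt{\eta_0}\,\Theta$, and $\Theta\le2C$ if $\eta_0$ is small. Letting $\tau_0\to0$ proves the claim.

\vip

{\it Step 2.} Under the assumption of the lemma, there is $\tau=\tau(\eta)\in(0,1/8)$ such that $m(t,4\tau)\le\eta_0$ for $t\in[1/8,1]$. Otherwise, translating a sequence of counterexamples and using Lemma \ref{comp}-(i), we would get a relaxed solution with an atom at a positive time. By Lemma \ref{comp}-(iii), it would be a constant unit Dirac mass, with parameter $2$. This contradicts the assumption.

\vip

{\it Step 3.} By Steps 1 and 2 and scaling, $\mu_t$ is bounded in $L^1\cap L^\infty$ on $[1/4,1]$. It therefore solves \eqref{EDP} there in the sense of distributions, with a drift which is bounded and H\"older continuous in space. The usual bootstrap in Duhamel's formula gives the bounds on the derivatives on $[1/2,1]$.
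\end{proof}

\begin{lemma}\label{uniq}
If $\theta\max_x\mu_0(\{x\})<2$, there is at most one relaxed solution on $[0,T]$ issued from $\mu_0$, and it is smooth for $t>0$.
\end{lemma}

\begin{proof}
There is $\eta>0$ such that $\theta\sup_z\mu_0(B(z,\eta\sqrt T))\le2-\eta$. By Lemma \ref{reg} and scaling, $\mu_t$ is smooth and $\|\mu_t\|_\infty\le C/t$ on $(0,T]$. Hence $\|\mu_t\|_{4/3}\le Ct^{-1/4}$ and $\|\mu_t\,K\star\mu_t\|_1\le Ct^{-1/2}$, so that Duhamel's formula holds from time $0$. If $\theta=0$, this determines $\mu$.

Otherwise, $u(t)=4\pi\theta\mu_{2t}$ is a mild solution of $\partial_tu=\Delta u-\nabla\cdot(u\nabla c)$, $-\Delta c=u$, in the sense of \cite[Definition 1]{bm}: it is weakly continuous, it satisfies Duhamel's formula, and $t^{1/4}\|u(t)\|_{4/3}$ is bounded. By \cite[Theorem 2]{bm}, such a solution is locally unique in time when the initial datum is a finite nonnegative measure whose atoms have mass less than $8\pi$. Applying this at the last time up to which two solutions agree ends the proof.
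\end{proof}

\section{Away from the critical regime}\label{away}

\begin{prop}\label{easy}
Assume that $t_N=1$, that $\inf_N\e_N>0$, and that $\E|\la\mu^N_0-f^N_0,\phi_N\ra|\to0$ for every sequence $(\phi_N)$ bounded in $C^1_b$. Then $\PP(\zeta_N\le1)$, $\E[D(\nu^N_1,f^N_1)]$ and $\E[D(\mu^N_1,f^N_1)]$ tend to $0$.
\end{prop}

\begin{proof}
The sequence $(f^N_0)$ need not be tight, so we first work near an arbitrary point.

\vip

{\it Step 1.} Using the assumption with trigonometric functions and dominated convergence, we get $\E\|\mu^N_0-f^N_0\|^2_{H^{-4}}\to0$. By \eqref{noise}, there are $\eta_N\to0$ and events $\Omega_N$ with $\PP(\Omega_N)\to1$ on which
$$
\|\mu^N_0-f^N_0\|_{H^{-4}}+\sup_{t\le1}\|M_t\|_{H^{-4}}\le\eta_N,
$$
and on which the a.s. conclusions of Lemmas \ref{itolemma} and \ref{collision} hold. Along any subsequence, choose a sample point in $\Omega_N$, a point $z_N\in\rr^2$ and a time $T_N\in[0,1]\cap[0,\zeta_N)$, and translate all measures by $-z_N$. By \eqref{ito} and Lemma \ref{comp}-(i), along a further subsequence, $\theta_N\to\theta$, $T_N\to T$, and $\nu^N_{\cdot\wedge T_N}$ and $f^N$ converge to relaxed solutions on $[0,T]$ with the same initial value $g_0$. We have $\theta\max_xg_0(\{x\})<2$, since otherwise $\e_N\to0$. By Lemma \ref{uniq}, the two limits are the same solution $g$, which has no atom at positive times. Moreover $\nu^N_{T_N}\to g_T$.

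\vip

{\it Step 2.} For $N$ large, $\zeta_N>1$ on $\Omega_N$. Otherwise, along a subsequence, $\theta_N\to2$, and Lemma \ref{collision} provides $T_N$ and $z_N$ for which $g_T=\delta_0$. Step 1 excludes this, whether $T=0$ or $T>0$.

\vip

{\it Step 3.} Fix $s\in(0,1]$ and a sequence $(\phi_N)$ bounded in $C^3_b$. We show that $\la(\nu^N_s)\ot-(f^N_s)\ot,k_{\phi_N}\ra\to0$ uniformly on $\Omega_N$.

Since $|k_{\phi_N}|\le C/(1+|x-y|)$, it suffices to treat $\omega(x-y)k_{\phi_N}(x,y)$ for a fixed $\omega\in C_c^\infty$. Take a smooth compactly supported partition of unity $\sum_{z\in\mathbb Z^2}\omega_0(x-z)=1$, and call $I_z$ the contribution of the index $z$. For some fixed $R$, we have $|I_z|^{1/2}\le C(\nu^N_s+f^N_s)(B(z,R))$. Therefore
$$
\sum_z|I_z|\le C\sup_z|I_z|^{1/2}.
$$
It remains to see that $I_{z_N}\to0$ for any sequence $(z_N)$. After translation and extraction, $\phi_N\to\phi$ in $C^2_{loc}$, and both measures tend vaguely to $g_s$ by Step 1. Since $k_\phi$ is continuous $g_s\ot$-a.e., the claim follows.

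\vip

{\it Step 4.} Let $P_t=e^{t\Delta/2}$ and let $(\phi_N)$ be bounded in $C_b^\infty$. Testing \eqref{ito} and the equation against $P_{1-s}\phi_N$ gives, on $\Omega_N$,
$$
\la\nu^N_1-f^N_1,\phi_N\ra=\la\mu^N_0-f^N_0,P_1\phi_N\ra-\frac{\theta_N}2\int_0^1\la(\nu^N_s)\ot-(f^N_s)\ot,k_{P_{1-s}\phi_N}\ra\dd s+r_N,
$$
with $\E[r_N^2]\le C/N$. By Step 3, this tends to $0$ in probability.

Since $\e_N$ is bounded below, Lemma \ref{reg} applies to $f^N$ with a fixed $\eta$. The two marginals of $f^N_1$ thus have densities bounded by $\|\nabla f^N_1\|_1\le C$. Approximating indicator functions from above and below, we get $(\nu^N_1-f^N_1)(Q_N)\to0$ in probability for any deterministic quadrants $Q_N$, possibly with infinite vertex coordinates. We use the quadrants whose vertex coordinates are quantiles of order $j/k$, $1\le j\le k$, of these marginals. By monotonicity, $D(\nu^N_1,f^N_1)$ is at most $2/k$ plus the largest of these $k^2$ errors. Hence it tends to $0$ in probability. Finally $D(\mu^N_1,f^N_1)\le D(\nu^N_1,f^N_1)+C|\bar B_1|$.
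\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By the two main theorems of \cite{t}, $\zeta_N\to\infty$ in probability, the empirical measures, stopped at suitable times tending to infinity, are tight, and their limit points are a.s. weak solutions issued from $f_0$. Point (i) thus follows from Lemma \ref{uniq}. For (ii), take any $t_N\ge t_0$ and rescale time by $t_N$ and space by $\sqrt{t_N}$. Then $\e_N\ge2-\theta$, and Proposition \ref{easy} applies because $\mu^N_0\to f_0$ in probability for the bounded Lipschitz distance.
\end{proof}

\section{Radial test functions and ancient solutions}\label{ancient}

We set $\bar x=x/\max(1,|x|)$. Let $\chi$ be a smooth function on $[0,\infty)$ such that $\chi(0)=0$ and $\chi'$ decays rapidly with all its derivatives. With $u=|x|^2$ and $v=|y|^2$, define
$$
J_\chi(x,y)=2\frac{(\chi(v)x-\chi(u)y)\cdot(x-y)}{|x-y|^2},\qquad\Gamma(x,y)=\frac{(vx-uy)\cdot(x-y)}{|x-y|^2}.
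$$
Since $|vx-uy|=|x||y||x-y|$, we have $|\Gamma(x,y)|\le|x||y|$. Recalling \eqref{phi}, we put
$$
\chi_\tau(u)=1-e^{-u/2\tau},\qquad H_\tau=J_{\chi_\tau},\qquad p_\tau=\partial_\tau\varphi_\tau=2-\Big(2+\frac u\tau\Big)e^{-u/2\tau}.
$$
Note that $c\indiq_{u\ge\tau}\le p_\tau\le C\min(1,u/\tau)$.

\begin{lemma}\label{kernel}
(i) Let $\Phi(x)=\gamma(u)$ and assume that $\chi=\gamma'(0)-\gamma'$ is as above. For $\mu\in\cP(\rr^2)$,
\begin{equation}\label{lin}
\cA_2(\mu)\Phi=\la\mu,\cL\Phi\ra-\la\mu\ot,J_\chi\ra,\qquad\hbox{where }\ \cL\Phi=2u\gamma''(u)+2\chi(u).
\end{equation}
Moreover $|J_\chi(x,y)|\le C_\chi|\bar x||\bar y|$. In particular,
\begin{equation}\label{key}
\cA_2(\mu)\varphi_\tau=\la\mu,p_\tau\ra-\la\mu\ot,H_\tau\ra.
\end{equation}

(ii) For $\tau>0$, $\ |H_\tau|+\tau|\partial_\tau H_\tau|\le C\tau^{-1}(|x|\wedge\sqrt\tau)(|y|\wedge\sqrt\tau)$.

\vip

(iii) For $\tau\le1$, $\ |\tau H_\tau(x,y)-\Gamma(\bar x,\bar y)|\le C\tau^{-1/4}|\bar x||\bar y|(|\bar x|^{1/2}+|\bar y|^{1/2})$.

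\vip

(iv) For $\lambda\ge0$, $\ \la U_\lambda\ot,\Gamma\ra=\lambda^2$.
\end{lemma}

\begin{proof}
We have $k_\Phi=2\gamma'(0)-2\chi(u)-2\chi(v)+J_\chi$ and $\frac12\Delta\Phi=2\gamma'(0)-2\chi(u)+2u\gamma''(u)$. This gives \eqref{lin}, and \eqref{key} follows since $\cL\varphi_\tau=p_\tau$.

To estimate the kernels, assume $|y|\le|x|$ and write $\chi(u)=ug(u)$. Then
$$
J_\chi=2g(u)\Gamma+2v(g(v)-g(u))\frac{x\cdot(x-y)}{|x-y|^2}.
$$
We have $|g(u)|\le C/(1+u)$ and $|g'(u)|\le C/(1+u)^2$, whence
$$
|g(u)-g(v)|\le\frac{C(u-v)}{(1+u)(1+v)}\le\frac{2C|x||x-y|}{(1+u)(1+v)}.
$$
It follows that
\begin{equation}\label{J}
|J_\chi-2g(u)\Gamma|\le C|\bar x|^2|\bar y|^2.
\end{equation}
Since $|x||y|/(1+u)\le|\bar x||\bar y|$, this proves (i). Point (ii) follows by scaling, using $\chi_1$ and $\partial_\tau\chi_\tau|_{\tau=1}$.

If $u\ge\tau$, (iii) follows from (ii). If $u\le\tau$, then \eqref{J} for $\chi_1$, for which $2g(0)=1$, gives after scaling $|\tau H_\tau-\Gamma|\le C|x||y|u/\tau$. This implies (iii).

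For (iv), let $\lambda>0$. Since $U_\lambda$ is stationary, \eqref{key} gives $\la U_\lambda\ot,\tau H_\tau\ra=\tau\la U_\lambda,p_\tau\ra$. As $\tau\to\infty$, the left-hand side tends to $\la U_\lambda\ot,\Gamma\ra$ by dominated convergence. Since $U_\lambda(|x|^2>u)=\lambda^2/(\lambda^2+u)$, the right-hand side is
$\int_0^\infty2\tau se^{-s}\lambda^2(\lambda^2+2\tau s)^{-1}\dd s$, which tends to $\lambda^2$.
\end{proof}

For any continuous path $(\nu_t)$ in $\cP(\rr^2)$, we define its \emph{defect} by
$$
\cM_t(\phi)=\la\nu_t-\nu_0,\phi\ra-\int_0^t\cA_2(\nu_s)\phi\,\dd s.
$$
It vanishes on constants. For a time-dependent test function, we write
\begin{equation}\label{ipp}
\int_s^t\dd\cM_r(\phi_r)=(\cM_t-\cM_s)(\phi_t)-\int_s^t(\cM_r-\cM_s)(\partial_r\phi_r)\,\dd r.
\end{equation}
Differentiating \eqref{key} in $\tau$ and using Fubini's theorem, we get
\begin{equation}\label{tail}
\la\nu_t,p_\tau\ra=\la\nu_s,p_{\tau+t-s}\ra-\int_s^t\la\nu_r\ot,\partial_\tau H_{\tau+t-r}\ra\,\dd r+\int_s^t\dd\cM_r(p_{\tau+t-r}).
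\end{equation}
With Lemma \ref{kernel}-(ii), this bounds the tail of $\nu_t$ in terms of the first moments in the past.

\begin{prop}\label{liouville}
Let $(f_t)_{t\le0}$ be a relaxed solution with $\theta=2$ and mass $1$. Assume that $\sup_t\la f_t,|x|\ra<\infty$ and that $\la f_t,x\ra=0$ for all $t$. Then there is $\lambda\ge0$ such that $f_t=U_\lambda$ for all $t\le0$.
\end{prop}

\begin{proof}
Assume that $f\not\equiv\delta_0$. By Lemmas \ref{comp}-(iii) and \ref{reg}, $f$ is smooth, with norms in $W^{k,1}\cap W^{k,\infty}$ locally bounded in time, and its defect is zero. Since its first moment is bounded, the free energy
$$
\cF(f)=\int f\log f+2\iint\log|x-y|\,f(x)f(y)\,\dd x\dd y
$$
is finite along the solution and satisfies the classical identity
$$
\cF(f_t)-\cF(f_s)=-\frac12\int_s^t\!\int f_r\,|\nabla\log f_r-4K\star f_r|^2\,\dd x\dd r.
$$
The functional $\cF$ is invariant under translations and dilations. By the logarithmic Hardy-Littlewood-Sobolev inequality \cite{cl}, it is minimal at $U_1$.

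\vip

{\it Step 1.} If $\cF$ is constant along such a solution $g$ on a time interval, then $\nabla g=4g\,K\star g$ there. Hence $g$ is stationary and positive, and $-\Delta\log g=8\pi g$. By the theorem of Chen-Li \cite{chl}, the integrable solutions of this equation are the translates of the $U_\lambda$, $\lambda>0$. It is thus enough to prove that $\cF_-=\lim_{t\to-\infty}\cF(f_t)$ equals $\cF(U_1)$, for then $\cF(f_t)$ is constant.

\vip

{\it Step 2.} Let $\alpha(t)=\sup_{s\le t}\la f_s,|x|\ra>0$. Letting $s\to-\infty$ in \eqref{tail}, we find
\begin{equation}\label{weak2}
f_t(|x|^2\ge\tau)\le C\alpha(t)^2/\tau\qquad\hbox{for all }\tau>0.
\end{equation}
Choose $t_n\to-\infty$ such that $\la f_{t_n},|x|\ra\ge\alpha_n/2$, where $\alpha_n=\alpha(t_n)$. Set $g^n_s=S_{\alpha_n}f_{t_n+\alpha_n^2s}$ for $s\le0$. By \eqref{weak2}, $|x|$ is uniformly integrable under the $g^n_s$. A subsequence thus converges to a relaxed solution $g$ of mass $1$ with $\la g_0,x\ra=0$ and $\la g_0,|x|\ra\ge1/2$. In particular $g_0$ is not a Dirac mass.

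Lemma \ref{reg} therefore bounds the $g^n_s$ and their derivatives on $[-1/2,0]$, uniformly for $n$ large. With the bound on the first moments, this gives $\cF(g^n_s)\to\cF(g_s)$. But $\cF(g^n_s)=\cF(f_{t_n+\alpha_n^2s})\to\cF_-$. Hence $\cF(g_s)=\cF_-$ on $[-1/2,0]$, and Step 1 applied to $g$ gives $\cF_-=\cF(U_1)$.
\end{proof}

\section{The width of a concentrated solution}\label{width}

For a continuous path $(\nu_t)_{t\in[0,1]}$ in $\cP(\rr^2)$, with defect $\cM$, we set
$$
a(t)=\la\nu_t,|\bar x|\ra,\qquad F(t)=\int_0^t\la\nu_s\ot,H_{t-s}\ra\,\dd s.
$$
Both functions are continuous.

\begin{defi}\label{adm}
Let $A\ge1$ and $\e\in(0,1)$. The path is $(A,\e)$-admissible if for all $0\le s<t\le1$,

(a) $\la\nu_t,|\bar x|^2\ra+|\la\nu_t,\bar x\ra|\le A\e$;

(b) $|(\cM_t-\cM_s)(\phi(\cdot/\sqrt\e))|\le A\e^{1/4}\|\phi\|_{H^4}$ for all Schwartz functions $\phi$, if $t-s\le\e$;

(c) $|F(t)-F(s)|\le A\e(1-s/t)^{1/4}$.
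\end{defi}

In particular, $a^2\le A\e$ and $|F|\le A\e$.

\begin{prop}\label{profile}
Fix $A$ and consider a sequence of $(A,\e)$-admissible paths along which $\e\to0$. Set $L=\log(1/\e)$.

\vip

(i) $\sup_{t\le1}t\,a(t)^2=O(\e/L)$.

\vip

(ii) If $F(1)/\e\to y$, then $y\ge0$ and $S_{\sqrt{\e/L}}\,\nu_1\to U_{\sqrt y}$ weakly.
\end{prop}

\begin{proof}
We omit the index of the sequence, and constants may depend on $A$. In Steps 1 to 4, we consider sequences $T\in[1/L,1]$ and $\ell\in[\e/L,2A\e]$ such that
\begin{equation}\label{hyp}
a(t)^2\le\ell\qquad\hbox{for all }t\in[T/2,T].
\end{equation}
We prove that every subsequence has a further subsequence along which, for some $\lambda\ge0$,
\begin{equation}\label{claim}
S_{\sqrt\ell}\,\nu_T\to U_\lambda,\qquad\frac{a(T)}{\sqrt\ell}\to\la U_\lambda,|x|\ra,\qquad\frac{F(T)}{\ell L}\to\lambda^2.
\end{equation}

\vip

{\it Step 1.} We improve \eqref{hyp} to
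\begin{equation}\label{moment}
\la\nu_t,|\bar x|^{3/2}\ra\le C\ell^{3/4}\qquad\hbox{for all }t\in[3T/4,T].
\end{equation}
Let $\tau\in[\ell,\e L^3]$, so that $\ell/\tau\ge L^{-4}$, and use \eqref{tail} with $s=t-\e L^4\ge T/2$. The first term is at most $CL^{-4}$ by (a). The second is at most $C\ell/\tau$ by \eqref{hyp} and Lemma \ref{kernel}-(ii). The third involves the Schwartz functions $p_\sigma-2$ with $\sigma/\e\in[1/L,2L^4]$, over $\lceil L^4\rceil$ time intervals of length at most $\e$. By (b) and \eqref{ipp}, it is at most $C\e^{1/4}L^C=o(L^{-4})$. Therefore $\nu_t(|x|^2\ge\tau)\le C\ell/\tau$ for all $\tau\le\e L^3$.

Integrating this bound shows that the region $|x|^2\le\e L^3$ contributes at most $C\ell^{3/4}$ to \eqref{moment}. By (a), the rest contributes at most $A\e(\e L^3)^{-1/4}\le A\ell^{3/4}$.

\vip

{\it Step 2.} By (b) and Lemma \ref{comp}-(i), a subsequence of $s\mapsto S_{\sqrt\ell}\,\nu_{T+\ell s}$ converges to a relaxed solution on $(-\infty,0]$ with parameter $2$. By \eqref{moment}, this limit has mass $1$ and the rescaled truncated first moments converge. Its first absolute moment is at most $1$ by \eqref{hyp}. It is centered by (a), since $\e/\sqrt\ell\to0$. By Proposition \ref{liouville}, it is constant and equal to some $U_\lambda$. This gives the first two limits in \eqref{claim}.

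Put $\Lambda(t)=\la\nu_t\ot,\Gamma(\bar x,\bar y)\ra$, so that $|\Lambda|\le a^2$. The kernels $\Gamma$ and $H_r$ are continuous off the diagonal and at $(0,0)$, hence $U_\lambda\ot$-a.e., even if $\lambda=0$. By \eqref{moment} and Lemma \ref{kernel}-(iv), for all $\sigma\ge0$ and $r>0$,
\begin{equation}\label{limits}
\Lambda(T-\ell\sigma)/\ell\to\lambda^2,\qquad\la\nu_{T-\ell\sigma}\ot,H_{\ell r}\ra\to\la U_\lambda\ot,H_r\ra.
\end{equation}

\vip

{\it Step 3.} We write $F$ as a convolution plus a remainder. Let $\kappa(r)=(1-e^{-r})/r$ and
$$
\Delta(s,\tau)=\la\nu_s\ot,H_\tau\ra-\Lambda(s)\frac{1-e^{-\tau/\ell}}\tau,\qquad E(t)=\int_0^t\Delta(t-\tau,\tau)\,\dd\tau.
$$
Then
\begin{equation}\label{volterra}
F(t)=\int_0^{t/\ell}\Lambda(t-\ell r)\kappa(r)\,\dd r+E(t).
\end{equation}
Lemma \ref{kernel}-(ii) and (iii), combined with (a) and with \eqref{moment} respectively, give for $\tau\le1$
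\begin{align*}
|\Delta(s,\tau)|&\le C\min\big(L,\e/\tau,(\e/\tau)^{5/4}\big)&&\hbox{if }s\in[0,T],\\
|\Delta(s,\tau)|&\le C\min\big(1,(\ell/\tau)^{5/4}\big)&&\hbox{if }s\in[3T/4,T].
\end{align*}
By the first bound, the values $\tau\ge T/8$ contribute $O(\e^{5/4}L^{1/4})=o(\ell)$ to $E$. We deduce that
\begin{equation}\label{E}
|E|\le C\e\log L\ \hbox{ on }[0,T],\qquad|E|\le C\ell\ \hbox{ on }[7T/8,T].
\end{equation}
Moreover, by \eqref{limits} and dominated convergence, for each $\sigma\ge0$,
\begin{equation}\label{Elim}
\frac{E(T-\ell\sigma)}\ell\to\int_0^\infty\big(\la U_\lambda\ot,H_r\ra-\lambda^2\kappa(r)\big)\dd r.
\end{equation}
We will only use that this limit does not depend on $\sigma$.

\vip

{\it Step 4.} We invert \eqref{volterra}. Let $\rho$ and $b(r)=\int_r^\infty\rho$ be as in Lemma \ref{inverse}. For a function $G$ on $[0,T]$, set
$$
\cD G=G(T)-\int_0^{T/\ell}G(T-\ell\sigma)\rho(\sigma)\,\dd\sigma.
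$$
Since $\kappa-\rho*\kappa=e^{-r}$, \eqref{volterra} and \eqref{limits} give
\begin{equation}\label{DF}
\cD F-\cD E=\int_0^{T/\ell}\Lambda(T-\ell r)e^{-r}\dd r=\ell\lambda^2+o(\ell).
\end{equation}
Here we used that $|\Lambda|\le\ell$ on $[T/2,T]$ and $|\Lambda|\le AL\ell$ everywhere. Next, $\log(T/\ell)=L+O(\log L)$, so that Lemma \ref{inverse} gives
\begin{equation}\label{b}
b\Big(\frac T\ell\Big)=\frac1L+O\Big(\frac{\log L}{L^2}\Big),\qquad b\Big(\frac T{\ell L^8}\Big)-b\Big(\frac T\ell\Big)=O\Big(\frac{\log L}{L^2}\Big).
\end{equation}

In $\cD E$, the values $\sigma\ge T/8\ell$ contribute $O(\e(\log L)^2/L^2)=o(\ell)$, by \eqref{E} and \eqref{b}. For the other values we use \eqref{E}, \eqref{Elim} and dominated convergence. As $\rho$ is a probability density, we obtain $\cD E=o(\ell)$.

Finally,
$$
\cD F=b(T/\ell)F(T)+\int_0^{T/\ell}\big(F(T)-F(T-\ell\sigma)\big)\rho(\sigma)\,\dd\sigma.
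$$
By (c), the difference in the integral is at most $A\e L^{-2}$ in absolute value if $\ell\sigma\le TL^{-8}$, and at most $A\e$ otherwise. By \eqref{b}, $\cD F=F(T)/L+o(\ell)$. With \eqref{DF}, this ends the proof of \eqref{claim}.

\vip

{\it Step 5.} We prove (i). Let $T$ maximize $t\,a(t)^2$ on $[0,1]$, and suppose that $T a(T)^2L/\e\to\infty$ along a subsequence. Since $a^2\le A\e$, eventually $T\ge1/L$. The number $\ell=2a(T)^2$ satisfies \eqref{hyp}, $\ell\le2A\e$ and $\ell L/\e\to\infty$. Since $|F|\le A\e$, the third limit in \eqref{claim} gives $\lambda=0$. The second one gives $\la U_\lambda,|x|\ra=2^{-1/2}$, a contradiction.

\vip

{\it Step 6.} By (i), \eqref{hyp} holds with $T=1$ and $\ell=C_0\e/L$ for some $C_0\ge1$. In \eqref{claim} we necessarily have $\lambda^2=y/C_0$, whatever the subsequence. This proves (ii).
\end{proof}

\section{The critical regime}\label{critical}

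By scaling, we assume in this section that $t_N=1$. We omit the index $N$ from $\theta$, $\e$, $f$ and $\nu$, and we keep the notation $L=\log(1/\e)$. We write $O_\PP(r)$ for a random variable whose ratio to $r$ is tight, and $o_\PP(r)$ if this ratio tends to $0$ in probability.

\vip

We first choose the origin. The continuous function $c\mapsto\la f_0,e^{-|x-c|^2/2}\ra$ is positive and vanishes at infinity. Let $c_N$ be a point where it is maximal, and translate so that $c_N=0$.

\begin{lemma}\label{center}
With this choice, $\la f_0,\varphi_1\ra+2-\theta=\e+O(\e^2)$ and $|\la f_0,\bar x\ra|\le C\e$.
\end{lemma}

\begin{proof}
Let $\psi=e^{-|x|^2/2}$, $m=\la f_0,1-\psi\ra=\frac12\la f_0,\varphi_1\ra$ and $v=\e-(2-\theta)$. Maximality gives $m\le v$ and $\la f_0,x\psi\ra=0$. Since $|\bar x-x\psi|\le C(1-\psi)$, the second claim follows. Moreover
$$
1-v=(1-m)^2+\iint\psi(x)\psi(y)\big(e^{x\cdot y}-1-x\cdot y\big)f_0(\dd x)f_0(\dd y).
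$$
The integrand is nonnegative and bounded, and it is at most $\psi(x)|x|^2|y|^2e^{|x|}$ if $|y|\le1$. By symmetry, it is at most $C|\bar x|^2|\bar y|^2$. Hence $v=2m+O(m^2)$.
\end{proof}

We set $q_t=\la\nu_t,\varphi_1\ra$, which is comparable to $\la\nu_t,|\bar x|^2\ra$. Below, suprema and infima in time are taken over $[0,1]\cap[0,\zeta)$.

\begin{lemma}\label{random}
Assume that the particles are sampled from $f_0$, that $\e\to0$ and that $\inf_NN\e>0$.

\vip

(i) $\E[\sup_tq_t^4]\le C\e^4$ and $\sup_t|\la\nu_t,\bar x\ra|=O_\PP(\e)$.

\vip

(ii) On $\{\zeta>1\}$, the path $\nu$ is $(A,\e)$-admissible for some $A=O_\PP(1)$, and $F(1)=\e+o_\PP(\e)+O_\PP(\sqrt{\e/N})$.

\vip

(iii) If $N\e\to\infty$, then $\PP(\zeta_N\le1)\to0$.

\vip

(iv) The path $f$ is $(C,\e)$-admissible, and for this path $F(1)/\e\to1$.
\end{lemma}

\begin{proof}
We repeatedly use that $2-\theta\le\e$ and that $1/N\le C\sqrt{\e/N}\le C'\e$.

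\vip

{\it Step 1.} We prove (i). The variables $\varphi_1(\xi_i)$ and $\bar\xi_i$ are bounded and have second moments $O(\e)$. Computing fourth moments of sums of independent variables, we get
\begin{equation}\label{init}
\E\big[|\la\nu_0-f_0,\varphi_1\ra|^4+|\la\nu_0-f_0,\bar x\ra|^4\big]\le C(\e/N)^2.
\end{equation}
By \eqref{key} and Lemma \ref{kernel}-(ii), $|\cA_2(\nu_t)\varphi_1|\le Cq_t+Ca(t)^2\le Cq_t$. Hence \eqref{ito} gives
\begin{equation}\label{q}
q_t=q_0+\int_0^tO(q_s)\,\dd s+O(2-\theta)+M_t(\varphi_1),
\end{equation}
and the bracket of $M(\varphi_1)$ grows at rate at most $Cq_t/N$. Since $q^2/N^2\le C(\e^4+q^4)$, the Burkholder-Davis-Gundy and Gronwall inequalities give the bound on $q$.

Let $\phi\in C_c^\infty$ coincide with a coordinate function on the unit disc. Then $k_\phi(x,y)=0$ if $|x|,|y|\le1$, so that $|\cA_2(\nu_t)\phi|\le C\nu_t(|x|>1)\le Cq_t$. Since $\nabla\phi$ is constant on the disc, the bracket of $M(\phi)$ grows at rate at most $Cq_t/N$. Finally, $\la\nu_t,\phi\ra$ differs by $O(q_t)$ from the corresponding coordinate of $\la\nu_t,\bar x\ra$. We conclude with \eqref{ito}, \eqref{init} and Lemma \ref{center}.

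\vip

{\it Step 2.} We prove (ii). Condition (a) follows from (i). By \eqref{ito}, $\cM=M+(2-\theta)\int\cB$. The second term contributes at most $C\e\|\phi\|_{H^4}$ to (b). For the first, we use \eqref{noise} with $r=\sqrt\e$ and $s=0,\e,2\e,\dots$. The maximum over these $O(1/\e)$ intervals is $O_\PP(\e^{-1/8}N^{-1/2})=O_\PP(\e^{1/4})$. This proves (b).

We now test \eqref{ito} against $\varphi_{t-r}$ and let $r\uparrow t$. By \eqref{key},
\begin{equation}\label{F}
F(t)=\la\nu_0,\varphi_t\ra+(2-\theta)\int_0^t\cB(\nu_r)\varphi_{t-r}\,\dd r+Z(t),\qquad Z(t)=\int_0^t\dd M_r(\varphi_{t-r}).
\end{equation}
The stochastic integral $Z(t)$ is defined for all $t\le1$, since $M$ is stopped at $\zeta$. The first term satisfies (c), because $0\le\varphi_t-\varphi_s\le(1-s/t)\varphi_1$. For the other two, we use that for $\tau\le1$,
$$
|\nabla\varphi_\tau|+\tau|\partial_\tau\nabla\varphi_\tau|\le C|\bar x|,\qquad|\nabla^2\varphi_\tau|+\tau|\partial_\tau\nabla^2\varphi_\tau|\le C.
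$$
Let $w(r)=\min(1,(t-s)/(s-r))$ for $r<s$, and $w(r)=1$ for $r\in[s,t]$. The increment of the second term between $s$ and $t$ is at most $C\e\int_0^tw\le C\e\sqrt{t-s}$. Since $\int_0^tw^2\le3(t-s)$, we also have
$$
\E\big[|Z(t)-Z(s)|^8\big]\le C\,\E\Big[\Big(\frac{t-s}N\sup_rq_r\Big)^4\Big]\le C\Big(\frac\e N\Big)^4(t-s)^4.
$$
By Kolmogorov's criterion, $Z$ has a version whose $1/4$-H\"older norm is $O_\PP(\sqrt{\e/N})$. By continuity, \eqref{F} holds for this version simultaneously for all $t\le1$, a.s. on $\{\zeta>1\}$. This proves (c).

Finally, $\nu_r\to\delta_0$ in probability, and $k_{\varphi_\tau}$ is continuous at $(0,0)$ with value $2$. So $\cB(\nu_r)\varphi_{1-r}\to1$ for each $r<1$. The expansion of $F(1)$ follows from \eqref{F}, \eqref{init} and Lemma \ref{center}.

\vip

{\it Step 3.} We prove (iii). We may assume that $2-\theta\le3/N$, since otherwise $\zeta_N=\infty$. Then $q_0=\e+o_\PP(\e)$, and the last two terms of \eqref{q} are $o_\PP(\e)$ uniformly in time. By Gronwall's lemma, there is $c>0$ such that $\inf_tq_t\ge c\e$ with probability tending to $1$.

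On the other hand, if $\zeta_N\le1$, Lemma \ref{collision} provides a time $t<\zeta_N$ at which $N-1$ particles lie in a disc of radius $1/N$. The variance of $\bar x$ under $\nu_t$ is then at most $C/N$. Hence $q_t\le C/N+C|\la\nu_t,\bar x\ra|^2=o_\PP(\e)$ by (i). This proves (iii).

\vip

{\it Step 4.} Point (iv) is obtained by repeating Steps 1 and 2 with $\nu=f$, $M=0$ and $N=\infty$.
\end{proof}

Under the assumptions of this lemma, Proposition \ref{profile} gives
\begin{equation}\label{limf}
S_{\sqrt{\e/L}}\,f_1\to U_1.
\end{equation}
It also gives, on $\{\zeta>1\}$, with $d_{BL}$ the bounded Lipschitz distance,
\begin{equation}\label{limnu}
\sup_tt\,a(t)^2=o_\PP(\e),\qquad d_{BL}\Big(S_{\sqrt{\e/L}}\,\nu_1,\ U_{\sqrt{F(1)_+/\e}}\Big)=o_\PP(1).
\end{equation}
Indeed, if \eqref{limnu} failed, we could fix $A$ large and select, along a subsequence, $(A,\e)$-admissible sample paths contradicting Proposition \ref{profile}.

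\begin{proof}[Proof of Theorem \ref{threshold}]
Here $\PP(\zeta>1)\to1$ and $L\sim\log N$. By \eqref{limnu}, it suffices to show that the tight sequence $NF(1)$ converges in law to $\cZ$. We fix $\beta>0$ and $\eta\in(0,1)$.

\vip

{\it Step 1.} We build an approximate martingale. Set
$$
w_\tau=\frac{2\beta\tau}{1+2\beta\tau},\qquad h_\tau(u)=1-w_\tau\chi_\tau(u),\qquad\Phi_\tau(x)=-\log h_\tau(|x|^2).
$$
Using $\partial_\tau\chi_\tau=2u\chi_\tau''$ and $\tau\partial_\tau w_\tau=w_\tau(1-w_\tau)$, we find $\partial_\tau h=2uh''-2h'+2h'(0)h$. With the notation of \eqref{lin}, this means that
\begin{equation}\label{hj}
\partial_\tau\Phi_\tau+\tfrac12|\nabla\Phi_\tau|^2=\cL\Phi_\tau.
\end{equation}
For $s\le1-\eta$ and $\tau=1-s$, consider the $[0,1]$-valued process
$$
G_s=(1+2\beta\tau)^{-\delta/2}\prod_{i=1}^Nh_\tau(|Y^i_s|^2)=(1+2\beta\tau)^{-\delta/2}e^{-N\la\nu_s,\Phi_\tau\ra}.
$$
By \eqref{ito}, \eqref{hj} and It\^o's formula, its drift before $\zeta$ is $G_s$ times
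$$
N\big(\la\nu_s,\cL\Phi_\tau\ra-\cA_2(\nu_s)\Phi_\tau\big)-\frac N2|\la\nu_s,\nabla\Phi_\tau\ra|^2+\Big(\frac{\delta\beta}{1+2\beta\tau}-N(2-\theta)\cB(\nu_s)\Phi_\tau\Big).
$$
For fixed $N$ its coefficients are bounded, so we may freeze $G$ at its left limit at $\zeta$.

By Lemma \ref{kernel}-(i), whose constant is uniform over $\tau\in[\eta,1]$, the first two terms are bounded by $C_\eta Na(s)^2$. This tends to $0$ in probability for each $s>0$ by \eqref{limnu}, and is bounded in $L^4$ by Lemma \ref{random}-(i). The third term is bounded. It tends to $0$ in probability, because $\nu_s\to\delta_0$ and $k_{\Phi_\tau}$ is continuous at $(0,0)$ with value $2\beta/(1+2\beta\tau)$. Therefore $\E[G_{1-\eta}]-\E[G_0]\to0$.

\vip

{\it Step 2.} We have $|\Phi_1(X^i_0)-\Phi_1(\xi_i)|\le CN^{-1}(|\bar\xi_i|+N^{-1})$, and the sum of these errors tends to $0$ in $L^1$. By Lemma \ref{center}, $N\la f_0,\varphi_1\ra\to z$. By independence,
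$$
\E[G_0]=(1+2\beta)^{-\delta/2}\Big(1-\frac{\beta\la f_0,\varphi_1\ra}{1+2\beta}\Big)^N+o(1)\longrightarrow\E[e^{-\beta\cZ}].
$$

\vip

{\it Step 3.} On $\{\zeta>1\}$, let $V=N\la\nu_{1-\eta},\varphi_\eta\ra\ge0$. Since $\beta\varphi_\eta/(1+2\beta\eta)\le\Phi_\eta\le\beta\varphi_\eta$, we have $|G_{1-\eta}-e^{-\beta V}|\le C\eta$. By \eqref{ito}, \eqref{key} and \eqref{F},
\begin{align*}
NF(1)-V={}&N\int_0^{1-\eta}\la\nu_s\ot,H_{1-s}\ra\,\dd s\\
&+N(2-\theta)\int_{1-\eta}^1\cB(\nu_s)\varphi_{1-s}\,\dd s+N\int_{1-\eta}^1\dd M_s(\varphi_{1-s}).
\end{align*}
The first term is bounded by $C\eta^{-1}N\int_0^1a^2$, which tends to $0$ in probability. The second is at most $C\eta$. The third has second moment at most $CN\e\eta\le C\eta$. Letting $N\to\infty$ and then $\eta\to0$, we see that every limit in law of $NF(1)$ is nonnegative and has the Laplace transform of $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
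{\it Step 1.} We prove that the conditions are sufficient. By extraction, we may assume that $\e$ is bounded below or tends to $0$. In the first case, Proposition \ref{easy} gives all the conclusions, since $\E|\la\mu^N_0-f_0,\phi\ra|\le CN^{-1/2}\|\phi\|_{C^1_b}$.

Assume now that $\e\to0$ and $N\e\to\infty$. By Lemma \ref{random}, $\PP(\zeta_N\le1)\to0$ and $F(1)/\e\to1$ in probability. By \eqref{limf} and \eqref{limnu}, $S_{\sqrt{\e/L}}\,\nu_1$ and $S_{\sqrt{\e/L}}\,f_1$ both tend to $U_1$. As $D$ is invariant under dilations, $D(\nu_1,f_1)\to0$ in probability. This proves the sufficiency in (ii). It also shows that
\begin{equation}\label{shift}
D(\mu^N_1,f_1)=D\big(U_1(\cdot-W_N),U_1\big)+o_\PP(1),\qquad W_N=\sqrt{L/\e}\ \bar B_1.
\end{equation}
The vector $W_N$ is centered Gaussian, with variance $L/(N\e)$ in each coordinate. If $N\e/\log N\to\infty$, then eventually $L\le\log N$, so $W_N\to0$. This proves the sufficiency in (i).

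\vip

{\it Step 2.} We prove the necessity in (ii). Assume that $\E[D_*(\mu^N_1,f_1)]\to0$. Then $\PP(\zeta_N\le1)\to0$ by our convention. If $N\e$ does not tend to infinity, then along a subsequence $N(2-\theta)\to\delta$ and $N\e\to\delta+z<\infty$.

If $\delta+z>0$, let $r=(N\log N)^{-1/2}$. By Theorem \ref{threshold}, $S_r\nu_1\to U_{\sqrt\cZ}$ in law, while $S_rf_1\to U_{\sqrt{\delta+z}}$ by \eqref{limf}. We have $\PP(\cZ>\delta+z)>0$, and $D_*(U_\lambda,U_{\lambda'})>0$ when $\lambda>\lambda'>0$. This is a contradiction.

If $\delta+z=0$, then $\E\sum_i|\bar\xi_i|^2\le CN\e\to0$. Hence $R_{\{1,\dots,N\}}(0)\le2\sum_i|\xi_i|^2+2/N$ tends to $0$ in probability. A squared Bessel process whose dimension and initial value tend to $0$ vanishes before time $1$ with probability tending to $1$, by comparison with dimension $1$. By Lemma \ref{collision}, $\PP(\zeta_N\le1)\to1$, again a contradiction.

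\vip

{\it Step 3.} We prove the necessity in (i). If $\E[D(\mu^N_1,f_1)]\to0$, then $N\e\to\infty$ by Step 2. Suppose that $N\e\le C\log N$ along a subsequence. Then $\e\to0$ and $L\sim\log N$, so the variance of $W_N$ is bounded below. This contradicts \eqref{shift}.
\end{proof}

\appendix
\section{A convolution inverse}

Here $*$ is the convolution on $[0,\infty)$, and we recall that $\kappa(r)=(1-e^{-r})/r$.

\begin{lemma}\label{inverse}
There is a probability density $\rho$ on $[0,\infty)$ such that $\kappa(r)-\rho*\kappa(r)=e^{-r}$ and such that $b(r)=\int_r^\infty\rho$ satisfies $b(r)=1/\log r+O(1/\log^2r)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We set
$$
b(r)=\int_\rr\exp\Big(-\frac r{1+e^y}\Big)\frac{\dd y}{\pi^2+y^2}.
$$
This function is smooth and decreases from $1$ to $0$, so $\rho=-b'$ is a probability density. The exponential is at most $e^{-r/2}$ for $y\le0$. For $y\ge0$, it differs from $\indiq_{y>\log r}$ by at most $2e^{-|y-\log r|}$. This gives the expansion of $b$.

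For $p>0$ and $\alpha\in(0,1)$, we have the classical integrals
$$
\frac{1+e^y}{\pi^2+y^2}=\int_0^1\frac{\sin\pi\alpha}\pi e^{\alpha y}\dd\alpha,\qquad\frac{\sin\pi\alpha}\pi\int_\rr\frac{e^{\alpha y}\,\dd y}{1+p+pe^y}=p^{-\alpha}(1+p)^{\alpha-1}.
$$
The Laplace transform of $b$ is therefore
$$
\int_\rr\frac{1+e^y}{1+p+pe^y}\,\frac{\dd y}{\pi^2+y^2}=\int_0^1p^{-\alpha}(1+p)^{\alpha-1}\dd\alpha=\frac1{p(1+p)\log(1+1/p)}.
$$
That of $\kappa$ is $\log(1+1/p)$. Hence $b*\kappa(r)=1-e^{-r}$, and it remains to differentiate.
\end{proof}

\end{document}
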